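\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ox}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Detection of Symmetric Surfaces]{A Short Proof that the Canonical Component Detects Symmetric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Leach and Petersen: if a one cusped hyperbolic 3-manifold has a group of symmetries whose quotient has a flexible cusp, then every point or ideal point of a canonical component with a negative valuation detects an essential surface invariant under the group. The proof takes place in the manifold itself and treats points and ideal points together.
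\end{abstract}

\maketitle

\section{Introduction}

In the theory of Culler and Shalen \cite{CS}, a representation of a 3-manifold group into $\SL_2(F)$, where $F$ is a field with a discrete valuation, gives an action on a tree. If some trace has negative valuation, then there are essential surfaces dual to this action, and these surfaces are said to be \emph{detected}. Their construction involves many choices, so it is natural to ask whether it can be made to respect the symmetries of the manifold.

Let $M$ be a hyperbolic 3-manifold and $X(M)$ its $\SL_2(\C)$ character variety. A \emph{canonical component} $X_0(M)$ is an irreducible component through the character of a discrete faithful representation. Given a group $G$ of orientation preserving isometries of $M$, we call a surface \emph{symmetric} if every element of $G$ maps it to itself. One may in particular take $G$ to be the group of all such isometries. A cusp of $M/G$ is \emph{flexible} if its cross section is a torus or a pillowcase. Our purpose is to give a simpler proof of the following theorem of Leach and Petersen \cite[Theorem 1.1]{LP}.

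\begin{restatable}{thm}{maintheorem}\label{thm:main}
Let $M$ be an orientable hyperbolic 3-manifold of finite volume with one cusp, and let $G$ be a group of orientation preserving isometries of $M$ such that the cusp of $M/G$ is flexible. Suppose that $F$ is a field with a discrete valuation $v$, and that $\phi:\pi_1(M)\to\SL_2(F)$ is a representation for which some trace has negative valuation. Then $v$ detects an essential surface in $M$. If $\phi$ is associated to a point or an ideal point of a canonical component $X_0(M)$, the surface can be chosen symmetric.
\end{restatable}

As in \cite[Section 6]{LP}, the symmetric surface is dual to the action on the tree of an extension of $F$. Here a quadratic extension always suffices, and it only serves to subdivide each edge once (Section~\ref{section:valuations}). Up to parallel copies of components, the surface is also dual to the tree of $F$ itself (Remark~\ref{remark:double}).

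The proof in \cite{LP} develops Culler--Shalen theory for 3-orbifolds, using the $\PSL_2(\C)$ theory of Boyer and Zhang \cite{BZ}. It transfers a point of $X_0(M)$ to the character variety of $M/G$ by the birationality theorem of Long and Reid \cite{LR}, compares the resulting actions separately for ideal and affine points, and lifts a suborbifold back to $M$. We use none of this. Let $\Lambda$ be the group of all lifts of elements of $G$ to the universal cover of $M$. The trace of a peripheral element is a local coordinate on $X_0(M)$, and $\Lambda$ preserves it, so $\Lambda$ preserves all traces. Linear algebra then makes $\Lambda$ act on the tree of $v$, or on a line if $\phi$ is reducible. The remaining step is topological.

\begin{restatable}{thm}{treetheorem}\label{thm:tree}
Let $M$ be as above and let $G$ be any group of orientation preserving isometries of $M$. Suppose that $\Lambda$ acts without inversions on a tree $Y$ and that some element of $\pi_1(M)$ fixes no vertex. Then some symmetric essential surface in $M$ is dual to the action of $\pi_1(M)$ on $Y$.
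\end{restatable}

To prove this we record a dual surface by labelling its complementary regions with vertices of $Y$. A compression then just changes the label of a ball, and passing to a minimal subtree removes all inessential components at once.

Several of these ideas have earlier forms. Theorem~\ref{thm:tree} is the counterpart in $M$ of the orbifold results in \cite[Section 3]{LP} and of those of Takeuchi and Yokoyama \cite{TY}. Its proof follows the classical minimal complexity argument, as presented by Shalen \cite{Shalen}, with the equivariant loop theorem in place of the loop theorem. That symmetries fix the canonical component was observed for periodic knots by Hilden, Lozano and Montesinos \cite{HLM}, and is proved by Dehn filling in \cite[Theorem 4.1]{LP}. Paoluzzi and Porti \cite{PP} extend invariant irreducible complex representations over a symmetry of odd order by means of a conjugating matrix, and we use the same idea over $F$. The simplification lies in applying it directly to $\phi$, and in never leaving $M$.

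Apart from textbook facts, the proof depends on two classical theorems. They are the equivariant loop theorem and the local parametrization of $X(M)$ by a peripheral trace, stated below as Theorems~\ref{thm:loop} and~\ref{thm:local}.

\subsection{Organization}
Section~\ref{section:surfaces} fixes notation for surfaces and trees. We prove Theorem~\ref{thm:tree} in Section~\ref{section:dual}. In Section~\ref{section:characters} we recall the tree of a valuation and show that $\Lambda$ preserves traces on $X_0(M)$. Section~\ref{section:main} contains the proof of Theorem~\ref{thm:main}.

\section{Surfaces and Trees}\label{section:surfaces}

We remove a $G$-invariant open cusp neighborhood and from now on regard $M$ as a compact irreducible manifold with torus boundary. The group $G$ is finite and acts simplicially on some triangulation of $M$, and we work in the PL category. Write $\Gamma=\pi_1(M)$, so that $\Gamma$ is normal in $\Lambda$ and $\Lambda/\Gamma=G$. The group $\Lambda$ acts on the universal cover $\tilde M$ with compact quotient and finite stabilizers. A tilde denotes the full preimage in $\tilde M$.

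Surfaces in $M$ are compact, properly embedded and bicollared, but may be disconnected or empty. A surface is \emph{essential} if it is non-empty and each component is $\pi_1$-injective and is neither a sphere nor boundary parallel. Since $M$ is hyperbolic, a $\pi_1$-injective component other than a sphere is boundary parallel as soon as it is homotopic into $\partial M$. So this agrees with the definition in \cite{LP}.

Trees are simplicial, with edges of length one. Suppose that $\Gamma$ acts without inversions on a tree $Y$, and let $E$ be the set of midpoints of edges. A surface $S$ is \emph{dual} to the action if $\tilde S=f^{-1}(E)$ for some $\Gamma$-equivariant map $f:\tilde M\to Y$ transverse to $E$.

Each surface $S$ has a tree $T_S$ of its own. The vertices are the components of $\tilde M-\tilde S$, which we call \emph{regions}, and the edges are the components of $\tilde S$. The group $\Gamma$ acts on $T_S$ with finitely many orbits of vertices and edges. The stabilizers are images of fundamental groups of compact manifolds, so they are finitely generated. A \emph{morphism} of trees is a simplicial map which collapses no edge. Thus a morphism $T_S\to Y$ labels each region with a vertex of $Y$, in such a way that neighboring regions have adjacent labels.

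\begin{lemma}\label{lemma:dual}
If there is a $\Gamma$-equivariant morphism $T_S\to Y$, then $S$ is dual to the action on $Y$.
\end{lemma}

\begin{proof}
Lift a bicollar of $S$ to $\tilde M$. Map each of its fibers linearly onto the corresponding edge of $T_S$, and map the rest of each region to the corresponding vertex. The composition of this map with the morphism is the required $f$.
\end{proof}

We will use the equivariant loop theorem of Meeks and Yau \cite{MY} in the following form. See \cite{JR} for the PL category and \cite[Chapter 3]{BMP} for this formulation.

\begin{thm}\label{thm:loop}
Let a finite group act on a compact orientable 3-manifold $W$, preserving orientation, and let $R\subset\partial W$ be an invariant compact subsurface. If some component of $R$ is not $\pi_1$-injective in $W$, then there is a properly embedded disc $D\subset W$ whose boundary is an essential curve in the interior of $R$, and each translate of $D$ either equals $D$ or is disjoint from it.
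\end{thm}

\section{Symmetric Surfaces Dual to Actions on Trees}\label{section:dual}

In this section $\Lambda$ acts without inversions on a tree $Y$, and we fix a $\Lambda$-invariant orientation of the edges of $Y$. We call a symmetric surface $S$ \emph{labelled} if there is a $\Lambda$-equivariant morphism $T_S\to Y$. We first show that labelled surfaces exist, and then that a simplest one is essential.

\begin{lemma}\label{lemma:exists}
There is a labelled surface.
\end{lemma}

\begin{proof}
After a barycentric subdivision, the stabilizer in $\Lambda$ of a simplex $\sigma$ of $\tilde M$ fixes $\sigma$ pointwise. This stabilizer is finite, so its fixed set $Y_\sigma$ in $Y$ is a non-empty subtree. We build a continuous $\Lambda$-equivariant map $f_0:\tilde M\to Y$ by induction on skeleta, one orbit of simplices at a time. Equivariance forces $f_0(\partial\sigma)\subset Y_\sigma$, and $Y_\sigma$ is contractible, so we can extend $f_0$ over $\sigma$ with values in $Y_\sigma$ and then translate.

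Since $\tilde M/\Lambda$ is compact, we can subdivide equivariantly until the image of each edge has diameter less than $1$. For a vertex $x$, let $f(x)$ be the vertex of $Y$ nearest to $f_0(x)$, using the orientation of $Y$ to break ties. Adjacent vertices now have images at distance less than $2$, and so these images are equal or adjacent. As $Y$ contains no triangle, $f$ extends linearly to a $\Lambda$-equivariant simplicial map. The preimage of $E$ under such a map is a bicollared surface, meeting each tetrahedron in at most one triangle or quadrilateral. It is $\Lambda$-invariant, so it equals $\tilde S$ for a symmetric surface $S$. Label each region with the unique vertex in the component of $Y-E$ that contains its image.
\end{proof}

By Lemma~\ref{lemma:dual}, it suffices for the following theorem to find an essential labelled surface, and this is what we do.

\treetheorem*

\begin{proof}
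For a connected surface $C$ put $a(C)=2-\chi(C)$. This is non-negative, and vanishes only for a sphere. Let $c(S)$ be the sum of $a(C)^2$ over the components $C$ of $S$. Compressing $C$ along a non-separating curve lowers $a(C)$ by $2$. Compressing along a separating curve gives two components with $a(C_1)+a(C_2)=a(C)$, and both terms are positive if the curve is essential. So compression never increases $c$, and it decreases $c$ when the curve is essential. Among labelled surfaces with least $c$, choose $S$ with the fewest components.

\smallskip
\emph{The components of $S$ are $\pi_1$-injective.} Cut $M$ along $S$ to obtain $W$, with two copies $S_+$ and $S_-$ of $S$ in its boundary. We name them according to the transverse orientation of $S$ pulled back from $Y$, so $G$ preserves each of them. If all their components are $\pi_1$-injective in $W$, then by van Kampen's theorem and the normal form theorem they are $\pi_1$-injective in $M$.

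Otherwise, apply Theorem~\ref{thm:loop} with $R=S_+$ or $R=S_-$. We obtain a $G$-invariant family of disjoint compressing discs, all meeting $S$ from the same side. An invariant regular neighborhood $N$ of these discs in $W$ is a disjoint union of 2-handles, and compressing $S$ along $N$ gives a symmetric surface $S'$. Each component of $\tilde N$ is a ball which meets $\tilde S$ in one annulus. Give this ball the label of the region on the other side of the annulus, and keep all other labels. The labels now agree across the annuli that were deleted, and are adjacent across the discs that were added. The rule is $\Lambda$-equivariant, so $S'$ is labelled. Performing the compressions one at a time shows that $c(S')<c(S)$, a contradiction.

\smallskip
\emph{The surface $S$ is non-empty, and $T_S$ has no proper $\Gamma$-invariant subtree.} Because of the morphism to $Y$, the group $\Gamma$ acts on $T_S$ without inversions and some element fixes no vertex. So there is a unique minimal $\Gamma$-invariant subtree $T_0\subset T_S$, namely the union of the axes of such elements \cite[Proposition 3.1]{CM}. Since $\Gamma$ is normal, $T_0$ is $\Lambda$-invariant, and its edges correspond to a non-empty symmetric union $S_0$ of components of $S$. The tree $T_{S_0}$ is obtained from $T_S$ by collapsing the edges outside $T_0$, so it is $\Lambda$-equivariantly isomorphic to $T_0$. Hence $S_0$ is labelled, and our choice of $S$ gives $S_0=S$ and $T_0=T_S$.

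\smallskip
\emph{No component of $S$ is a sphere or boundary parallel.} Such a component $C$ would cut off from $M$ a closed ball or product region $P$. Then $M-P$ is connected and its fundamental group surjects onto $\Gamma$, so its preimage in $\tilde M$ is connected. The regions and components of $\tilde S$ that meet this preimage form a $\Gamma$-invariant subtree of $T_S$. This subtree omits the edges lying over $C$, contrary to the previous step.
\end{proof}

\section{Character Varieties}\label{section:characters}

\subsection{Valuations and Detection}\label{section:valuations}

Let $\Ox$ be the valuation ring of $v$ and $\pi$ a uniformizer. We recall some facts from \cite[Chapter II, \S 1]{Serre}. The homothety classes of $\Ox$-lattices in $F^2$ are the vertices of a tree $T$, which does not change when $F$ is completed. The group $\PGL_2(F)$ acts on $T$. The group $\SL_2(F)$ preserves the two-coloring of the vertices, so it acts without inversions. A matrix in $\SL_2(F)$ whose trace has negative valuation fixes no point of $T$.

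Let $T'$ be the barycentric subdivision of $T$. All of $\PGL_2(F)$ acts on $T'$ without inversions. Extending scalars embeds $T'$ equivariantly in the tree of $F(\sqrt\pi)$, so a surface dual to $T'$ is dual to that tree. We say that $v$ \emph{detects} a surface if the surface is dual to the action of $\Gamma$, through $\phi$, on $T$ or on $T'$.

For $\gamma\in\Gamma$, let $I_\gamma$ be the regular function on $X(M)$ that evaluates a character at $\gamma$. The representation $\phi$ is \emph{associated to a point} of $X_0(M)$ if $F\subset\C$ and the character of $\phi$ is that point. It is \emph{associated to an ideal point} if it is a tautological representation. This means that $F$ contains the function field of $X_0(M)$, that $\tr\phi(\gamma)=I_\gamma$ for all $\gamma$, and that $v$ extends a positive multiple of the order of vanishing at the ideal point. All that we need, in either case, is that an identity $I_\alpha=\pm I_\beta$ on $X_0(M)$ implies $\tr\phi(\alpha)=\pm\tr\phi(\beta)$, with the same sign.

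\subsection{Symmetries and the Canonical Component}

Let $\rho_0$ be a discrete faithful representation whose character $\chi_0$ lies on $X_0(M)$. By Mostow--Prasad rigidity, $\rho_0$ lifts the holonomy of $M$ for one of the two orientations, and we use this holonomy to regard $\Gamma<\Lambda$ as subgroups of $\PSL_2(\C)$. The next theorem comes from Thurston's deformation theory \cite{Thurston}. As stated, it is the case $n=2$ of \cite[Theorem 1.1]{MP}.

\begin{thm}\label{thm:local}
For any non-trivial peripheral element $\mu\in\Gamma$, the function $I_\mu:X(M)\to\C$ is a local biholomorphism at $\chi_0$.
\end{thm}

To keep track of signs, let $\hat\Gamma=\{\pm\rho_0(\gamma):\gamma\in\Gamma\}\cong\Gamma\times\{\pm1\}$ be the preimage of $\Gamma$ in $\SL_2(\C)$. We extend each $\SL_2$ representation $\rho$ of $\Gamma$ to $\hat\Gamma$ by sending $\pm\rho_0(\gamma)$ to $\pm\rho(\gamma)$. Characters and the functions $I_\gamma$ extend accordingly, and $\chi_0$ becomes the usual trace on $\hat\Gamma$. Each $g\in\Lambda$ acts on $\hat\Gamma$ by conjugation, fixing $-I$. Therefore
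\[ (g^*\chi)(\gamma)=\chi(g\gamma g^{-1}), \qquad \gamma\in\hat\Gamma, \]
defines a regular map $g^*:X(M)\to X(M)$ which fixes $\chi_0$.

\begin{lemma}\label{lemma:traces}
If the cusp of $M/G$ is flexible, then $I_{g\gamma g^{-1}}=I_\gamma$ on $X_0(M)$ for all $g\in\Lambda$ and $\gamma\in\hat\Gamma$.
\end{lemma}

\begin{proof}
We must show that $g^*$ is the identity on $X_0(M)$. Conjugate so that some parabolic element $\mu\in\rho_0(\Gamma)$ fixes $\infty$. Since $M$ has one cusp and $\Gamma$ acts trivially on characters, we may multiply $g$ by an element of $\Gamma$ and assume that $g$ fixes $\infty$. Flexibility says that $g$ then has the form $z\mapsto\pm z+b$. Multiplying matrices gives $g\mu g^{-1}=\mu^{\pm1}$ in $\SL_2(\C)$, and so $I_\mu\circ g^*=I_\mu$. Now $g^*$ is continuous and fixes $\chi_0$, while $I_\mu$ is injective near $\chi_0$ by Theorem~\ref{thm:local}. Thus $g^*$ is the identity on a neighborhood of $\chi_0$. This neighborhood meets the irreducible variety $X_0(M)$ in a Zariski dense set.
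\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{section:main}

We repeat the statement before giving the proof.

\maintheorem*

\begin{proof}
The first assertion is Theorem~\ref{thm:tree} for the trivial group of isometries and the tree $T$. Suppose now that $\phi$ is associated to a point or ideal point of $X_0(M)$. By Lemma~\ref{lemma:traces},
\begin{equation}\label{eq:traces}
\tr\phi(g\gamma g^{-1})=\tr\phi(\gamma)\qquad\text{for all } g\in\Lambda,\ \gamma\in\hat\Gamma .
\end{equation}
We use nothing else about $X_0(M)$, so we may assume that $F$ is complete.

\smallskip
\emph{Case 1: $\phi(\Gamma)$ spans the matrix algebra $\Mat_2(F)$.} For $g\in\Lambda$, define a linear map $\theta_g$ of $\Mat_2(F)$ by
\[ \theta_g\Big(\sum_i c_i\,\phi(\gamma_i)\Big)=\sum_i c_i\,\phi(g\gamma_i g^{-1}),\qquad c_i\in F,\ \gamma_i\in\hat\Gamma. \]
To see that this is well-defined, suppose that $\sum c_i\phi(\gamma_i)=0$ and let $B$ be the right hand side. By \eqref{eq:traces}, every $\delta\in\hat\Gamma$ satisfies
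\[ \tr\big(B\,\phi(g\delta g^{-1})\big)=\sum_i c_i\tr\phi(\gamma_i\delta)=0. \]
The matrices $\phi(g\delta g^{-1})$ span and the trace form is non-degenerate, so $B=0$.

The formula shows that $\theta_g$ is multiplicative, that $\theta_{gg'}=\theta_g\theta_{g'}$, and that $\theta_g$ is conjugation by $\phi(g)$ when $g\in\Gamma$. By the Skolem--Noether theorem, the group of $F$-algebra automorphisms of $\Mat_2(F)$ is $\PGL_2(F)$. So $\theta$ extends the action of $\Gamma$ on $T'$ to an action of $\Lambda$ without inversions, and Theorem~\ref{thm:tree} gives a symmetric essential surface dual to $T'$.

\smallskip
\emph{Case 2: $\phi(\Gamma)$ does not span.} By Burnside's theorem, $\phi(\Gamma)$ has an invariant line over the algebraic closure of $F$. A matrix in $\phi(\Gamma)$ whose trace has negative valuation has two distinct eigenvalues in $F$, by Hensel's lemma. The invariant line is one of its eigenlines, and so is defined over $F$. After a change of basis,
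\[ \phi(\gamma)=\begin{pmatrix}\lambda(\gamma)&b(\gamma)\\0&\lambda(\gamma)^{-1}\end{pmatrix}. \]
The kernel $K$ of $v\circ\lambda:\Gamma\to\Z$ consists of the elements whose trace lies in $\Ox$. Hence $\Gamma/K\cong\Z$, and $K$ is normal in $\Lambda$ by \eqref{eq:traces}. The virtually cyclic group $\Lambda/K$ maps onto $\Z$ or the infinite dihedral group with finite kernel \cite[Theorem 5.12]{SW}. It therefore acts on a simplicial line $Y$, without inversions and with finite stabilizers. An element of $\Gamma$ fixes a vertex of $Y$ only if it lies in $K$. By Theorem~\ref{thm:tree} and its proof, there is a symmetric essential surface $S$ with an equivariant morphism $T_S\to Y$. We will show that a union of parallel copies of $S$ is dual to $T'$.

An element $\gamma\in K$ preserves the lattice $\pi^{-n}\Ox\oplus\Ox$ for all $n\ge -v(b(\gamma))$, and consecutive lattices in this sequence are adjacent in $T$. The stabilizer in $\Gamma$ of a vertex or edge of $T_S$ is a finitely generated subgroup of $K$, so it fixes an edge of $T$. In particular, we can choose a $\Gamma$-equivariant map $u$ from the vertices of $T_S$ to the vertices of $T$.

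Let $e$ be an edge of $T_S$ with endpoints $x$ and $y$. The subtree of $T'$ fixed by the stabilizer of $e$ contains an edge, and it contains $u(x)$ and $u(y)$, whose distance in $T'$ is even. So for all large $k$ it contains an edge path of length exactly $2k$ from $u(x)$ to $u(y)$, with backtracking allowed. Choose such a path for one edge in each of the finitely many $\Gamma$-orbits, using the same $k$, and translate by $\Gamma$. This gives a $\Gamma$-equivariant morphism to $T'$ from the tree obtained by dividing each edge of $T_S$ into $2k$ parts. That tree is $T_{S'}$, where $S'$ consists of $2k$ parallel copies of $S$. We take $S'$ to be the union of the frontiers of $k$ nested $G$-invariant regular neighborhoods of $S$. Then $S'$ is symmetric and essential, and it is dual to $T'$ by Lemma~\ref{lemma:dual}.
\end{proof}

\begin{remark}\label{remark:double}
In both cases we found a symmetric essential surface $S$ with a $\Gamma$-equivariant morphism $T_S\to T'$. Doubling some of its components makes it dual to the undivided tree $T$. Indeed, color the vertices of $T$ alternately black and white, and divide in two each edge of $T'$ that contains a white vertex. Every edge of $T$ becomes a path of length three, which we fold onto that edge, fixing the endpoints. This is a $\Gamma$-equivariant morphism. So if we double those components of $S$ whose lifts map to the divided edges, Lemma~\ref{lemma:dual} shows that the resulting essential surface is dual to $T$.
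\end{remark}

\end{document}
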